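\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\asm}{\operatorname{ASM}}
\newcommand{\htsasm}{\operatorname{HTSASM}}
\newcommand{\qtsasm}{\operatorname{QTSASM}}
\newcommand{\dasasm}{\operatorname{DASASM}}
\newcommand{\turn}{\operatorname{turn}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\loops}{\operatorname{loops}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[Winding and the $1/N$ phenomenon]{Winding numbers and the $1/N$ phenomenon for symmetric alternating sign matrices of odd order}
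\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In three symmetry classes of odd order alternating sign matrices there are exactly two possible patterns at the center, and Stroganov observed that they always occur in a ratio of the form $(k+1):k$. For half-turn symmetric matrices, and for diagonally and antidiagonally symmetric matrices, this has been deduced from determinant formulas for six-vertex partition functions. We prove his two remaining conjectures, which concern quarter-turn symmetric matrices, and we explain all three cases by one combinatorial mechanism. The ratio is attained already on each orbit of a permutation composed of local moves. In the first two classes this permutation is Wieland's gyration, and the central entry of an $N\times N$ matrix has average $1/N$ along every orbit. For the third class, on which gyration does not act, we construct a spiral variant. The proofs follow the winding of a path that joins the center to the boundary. They also give refinements by loops and link patterns in the first two classes, and, in all three, explicit bijections that involve no signs and run in polynomial time.
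\end{abstract}

\maketitle

\section{Introduction}

An \emph{alternating sign matrix} ($\asm$) of order $N$ is an $N\times N$ matrix over $\{0,1,-1\}$ in which every row and every column reads $1,-1,1,\ldots,-1,1$ once its zeros are erased. Here is an example.
\begin{equation}
\label{example}
\begin{pmatrix}
0&0&1&0&0\\
0&1&0&0&0\\
1&0&-1&0&1\\
0&0&0&1&0\\
0&0&1&0&0
\end{pmatrix}
\end{equation}
The product formula for the number of $\asm$s, conjectured by Mills, Robbins and Rumsey \cite{MRR}, is a theorem of Zeilberger \cite{Zei}, and Kuperberg \cite{Kup96} derived it from the six-vertex model. The same model is behind the proofs of Robbins' conjectures \cite{Rob} on symmetry classes, which are due to Kuperberg \cite{Kup02}, Okada \cite{Oka}, Razumov and Stroganov \cite{RSHT,RSQT}, and Behrend, Fischer and Konvalinka \cite{BFK}. Ayyer, Behrend and Fischer \cite{ABF} extended the method to matrices with extreme diagonals. One outcome was the family of alternating sign triangles, which is equinumerous with $\asm$s.

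All of these six-vertex proofs pass through a determinant or a Pfaffian, and combinatorial explanations of their conclusions are scarce. Two notable combinatorial results are Wieland's proof \cite{Wie} of a dihedral symmetry of $\asm$s, and the bijections of Fischer and Konvalinka \cite{FK}, which use signed sets and the involution principle.

This paper is concerned with the center of a symmetric $\asm$ of odd order. Throughout, $N=2n+1$ with $n\ge1$. We write $\htsasm(N)$, $\qtsasm(N)$ and $\dasasm(N)$ for the sets of order $N$ $\asm$s that are invariant under the half-turn, under the quarter-turn, and under the reflections in both diagonals, respectively. The last two sets are contained in the first, and \eqref{example} lies in $\dasasm(5)$. For $A=(a_{i,j})\in\htsasm(N)$, let
$$
c(A)=a_{n+1,n+1}.
$$
The entries of $A$ add up to $N$ and the non-central ones come in equal pairs, so $c(A)=\pm1$. It is known that
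\begin{equation}
\label{ratio}
\frac{|\{A\in X\mid c(A)=1\}|}{|\{A\in X\mid c(A)=-1\}|}=\frac{n+1}{n}
\end{equation}
for $X=\htsasm(N)$ and for $X=\dasasm(N)$. In other words, the central entry has mean $1/N$. The first case was proved by Razumov and Stroganov \cite{RSHT}. Stroganov \cite{Str} named this the \emph{$1/N$ phenomenon}, and he conjectured the second case as well as two analogues for $\qtsasm$s. The second case was proved in \cite{BFK}. We know of no earlier proof of the conjectures on $\qtsasm$s, and of no combinatorial proof of any of these statements.

We prove all of them in a stronger form, which is phrased in terms of local moves. For $1\le i,j\le N-1$, let $E_{i,j}$ be the $N\times N$ matrix that has the block $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ in rows $i,i+1$ and columns $j,j+1$, and zeros elsewhere. If $A$ is an $\asm$, then at most one of $A\pm E_{i,j}$ is an $\asm$. The \emph{toggle} $t_{i,j}$ sends $A$ to this matrix if there is one, and fixes $A$ otherwise. Toggles are involutions, and $t_{i,j}$ commutes with $t_{i',j'}$ unless $|i-i'|+|j-j'|=1$; see Subsection~\ref{sixvertex}.

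\subsection{Case of half-turn symmetry:}
For $p\in\{0,1\}$, let $G_p$ be the product of all $t_{i,j}$ with $i+j\equiv p \pmod 2$. Wieland's \emph{gyration} \cite{Wie} is $G=G_1G_0$, with $G_0$ applied first. Both factors commute with the half-turn and with the reflections in the diagonals. Hence they permute $\htsasm(N)$ and $\dasasm(N)$.

\begin{theo}
\label{ht}
The average of $c$ over any orbit of $G$ in $\htsasm(N)$ is $1/N$. Equivalently, \eqref{ratio} holds for every non-empty $G$-invariant subset $X$ of $\htsasm(N)$.
\end{theo}

In the terminology of Propp and Roby \cite{PR}, the central entry is \emph{homomesic}. (See \cite{Stri} for earlier homomesies of gyration.) The theorem contains the two known cases of \eqref{ratio}, and it shows why their ratios agree. It also allows us to prescribe any invariant of gyration. Let $\loops(A)$ be the number of closed loops of both colors in the fully packed loop configuration of $A$; this and the link pattern of $A$ are recalled in Subsection~\ref{checker}.

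\begin{cor}
\label{loopcor}
Fix an integer $\ell$ and a link pattern $\pi$. Let $X$ consist of those $A\in\htsasm(N)$, or of those $A\in\dasasm(N)$, that satisfy $\loops(A)=\ell$ and whose link pattern is a rotation of $\pi$. If $X$ is not empty, then it satisfies \eqref{ratio}.
\end{cor}

\subsection{Case of quarter-turn symmetry:}
If $A\in\qtsasm(N)$, then $c(A)\equiv N\pmod 4$, that is, $c(A)=(-1)^n$. The four neighbors of the center are equal to each other, and their value is $0$ or $-c(A)$. The two possibilities are distinguished by the sum of the three middle entries of the central column,
$$
\eps(A)=a_{n,n+1}+a_{n+1,n+1}+a_{n+2,n+1}\in\{1,-1\}.
$$

As $N$ is odd, the quarter-turn interchanges $G_0$ and $G_1$, and gyration does not preserve $\qtsasm(N)$. We use the following map instead. For $1\le i\le n$ and $n+1\le j\le 2n$ with $(i,j)\ne(n,n+1)$, let
$$
q_{i,j}=t_{i,j}\,t_{N-j,i}\,t_{N-i,N-j}\,t_{j,N-i}.
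$$
The four factors commute and are permuted by the quarter-turn, so $q_{i,j}$ is an involution of $\qtsasm(N)$. Let $P$ be the permutation that applies all the $q_{i,j}$, taking $j=n+1,\ldots,2n$ in turn and, for each $j$, taking $i$ in decreasing order.

\begin{theo}
\label{qt}
Let $m$ be the odd member of $\{n,n+1\}$. The average of $\eps$ over any orbit of $P$ in $\qtsasm(N)$ is $1/m$.
\end{theo}

Summing over all orbits, we obtain Conjectures~1a and~1b of \cite{Str}. Let $Q^{(\alpha)}(N)$ be the number of $A\in\qtsasm(N)$ in which the neighbors of the center are equal to $\alpha$.

\begin{cor}
\label{stroganov}
For all $k\ge1$,
$$
\frac{Q^{(0)}(4k+1)}{Q^{(-1)}(4k+1)}=\frac{Q^{(1)}(4k+3)}{Q^{(0)}(4k+3)}=\frac{k+1}{k}.
$$
\end{cor}

Since $|\qtsasm(N)|$ is given by a product formula \cite{RSQT}, so is each of these four numbers.

\subsection{Bijections}
The proofs are constructive, and they lead to the following.

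\begin{theo}
\label{bij}
There is an explicit bijection
$$
\{A\in\htsasm(N)\mid c(A)=1\}\times\{0,\ldots,n-1\}\longrightarrow\{A\in\htsasm(N)\mid c(A)=-1\}\times\{0,\ldots,n\}
$$
which keeps each matrix within its orbit under $G$, and hence restricts to $\dasasm$s. If $m=2k+1\ge3$ is as in Theorem~\ref{qt}, there is also an explicit bijection
$$
\{A\in\qtsasm(N)\mid \eps(A)=1\}\times\{0,\ldots,k-1\}\longrightarrow\{A\in\qtsasm(N)\mid \eps(A)=-1\}\times\{0,\ldots,k\}.
$$
Both maps and their inverses can be computed with $O(N^4)$ elementary operations.
\end{theo}

The idea can be described in a few words. The symmetry forces one path of the configuration to run from the center to the boundary. The toggles deform this path without breaking it, and they carry its outer end around the square at a constant rate. The inner end turns one way or the other according to the central pattern. A path in a finite grid cannot wind up indefinitely, so the two ends must rotate at the same average rate, and this fixes the frequencies of the two patterns.

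We stress that all of these bijections stay within one symmetry class and one order. The problem of finding a bijection between $\asm$s and alternating sign triangles, which is raised in \cite{ABF}, is not solved here.

\subsection{Outline of the paper}
Section~\ref{basics} recalls six-vertex configurations and reduces the three theorems to the construction of a \emph{potential}. In Section~\ref{frames}, we decompose a configuration into paths relative to an auxiliary \emph{frame}, and we determine how the turning of a path reacts to a single local move. The potentials for $G$ and for $P$ are constructed in Sections~\ref{htsec} and~\ref{qtsec}, respectively.

\section{Basics: Six-vertex configurations, toggles and potentials}
\label{basics}

\subsection{Six-vertex configurations}
\label{sixvertex}
The \emph{vertices} of our grid are the points $(x,y)\in\mathbb Z^2$ with $|x|,|y|\le n$, and $a_{i,j}$ is placed at $(j-n-1,\,n+1-i)$. Thus the center is the origin. Each vertex is incident with four edges of unit length. The $4N$ edges that stick out of the square are called \emph{legs}. On each side of the square we number the legs $0,1,\ldots,2n$ counterclockwise, and we call this number the \emph{position} of the leg.

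For $0\le i,j\le N$, the \emph{face} $(i,j)$ is the unit square with midpoint $(j-n-\frac12,\,n+\frac12-i)$. There are \emph{inner faces}, which have four edges, \emph{side faces}, which have two legs and one further edge, and \emph{corner faces}, which have two legs only. Every edge lies on exactly two faces.

The \emph{six-vertex configuration} of an $\asm$ puts an arrow on each edge. A horizontal arrow points east if the entries to its left in the same row add up to $0$, and west if they add up to $1$. A vertical arrow points north if the entries above it in the same column add up to $0$, and south if they add up to $1$. Then every vertex has two incoming and two outgoing arrows, the horizontal legs point into the square, and the vertical legs point out of it. At an entry $1$ the two horizontal arrows are incoming, at an entry $-1$ the two vertical arrows are incoming, and at an entry $0$ the arrows pass straight through the vertex.

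Adding $\pm E_{i,j}$ changes the partial sums on the four edges of the face $(i,j)$ and no others. They all remain in $\{0,1\}$ if and only if the arrows run clockwise around the face (for $+E_{i,j}$) or counterclockwise (for $-E_{i,j}$). Therefore $t_{i,j}$ reverses the arrows around this face if they form a directed cycle, and does nothing otherwise. This implies the properties of toggles stated in the introduction.

\subsection{Potentials}
Let $g$ be a permutation of a finite set $X$, let $\sigma\colon X\to\{1,-1\}$, and let $k\ge0$ be an integer. For $Y\subseteq X$, write $Y^{\pm}=\{x\in Y\mid\sigma(x)=\pm1\}$.

\begin{defi}
A \emph{potential} for $(g,\sigma,k)$ is a function $\Phi\colon X\to\mathbb Q$ such that, for all $x\in X$,
\begin{equation}
\label{potential}
\Phi(gx)-\Phi(x)=\frac{(2k+1)\sigma(x)-1}{2}=\begin{cases}k,&x\in X^+,\\-(k+1),&x\in X^-.\end{cases}
\end{equation}
\end{defi}

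The increments are integers, so $\lfloor\Phi\rfloor$ is a potential whenever $\Phi$ is.

\begin{lem}
\label{count}
Suppose that $\Phi$ is an integer-valued potential for $(g,\sigma,k)$, and that $|\Phi|\le M$.
\begin{enumerate}
\item\label{count1} Each orbit $O$ of $g$ satisfies $k|O^+|=(k+1)|O^-|$. That is, $\sigma$ has average $1/(2k+1)$ on $O$.
\item\label{count2} If $k\ge1$, then the rule in the proof below is a bijection
$$X^+\times\{0,\ldots,k-1\}\longrightarrow X^-\times\{0,\ldots,k\}.$$
It has the form $(x,a)\mapsto(g^tx,b)$ with $|t|\le 2M/k+2$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{\eqref{count1}:} Sum \eqref{potential} over $O$.

\emph{\eqref{count2}:} For $t\ge0$, let $\nu^{\pm}_x(t)$ be the number of $s$ with $0\le s<t$ and $g^sx\in X^{\pm}$. For $t<0$, let it be minus the number of $s$ with $t\le s<0$ and $g^sx\in X^{\pm}$. By \eqref{potential},
\begin{equation}
\label{telescope}
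\Phi(g^tx)-\Phi(x)=k\,\nu^+_x(t)-(k+1)\,\nu^-_x(t).
\end{equation}
By \eqref{count1}, both signs occur in each orbit. Hence, for either sign and every $u\in\mathbb Z$, there is exactly one $t\in\mathbb Z$ with $g^tx\in X^{\pm}$ and $\nu^{\pm}_x(t)=u$.

Given $(x,a)$, write $\Phi(x)+a=(k+1)u+b$ with $0\le b\le k$. Let $t$ be determined by $y=g^tx\in X^-$ and $\nu_x^-(t)=u$, and send $(x,a)$ to $(y,b)$. Put $u'=\nu^+_y(-t)=-\nu^+_x(t)$. Then \eqref{telescope} gives
$$
b-\Phi(y)=ku'+a.
$$
Thus $u'$ and $a$ are recovered from $(y,b)$ by division by $k$, and $u'$ determines $-t$ and $x=g^{-t}y$. So the map is injective, and it is bijective by \eqref{count1}. Finally, $t=u-u'$ and $|u|,|u'|\le M/k+1$.
\end{proof}

\section{Frames, strands and local rules}
\label{frames}

For the checkerboard frames of Section~\ref{htsec}, the strands defined below are the paths of a fully packed loop configuration, and the fact that local moves preserve their connectivity is due to Wieland \cite{Wie}; see Cantini and Sportiello \cite{CS} for more general domains. For $\qtsasm$s we need other frames as well. Frames that are flat everywhere are equivalent to the symmetrized six-vertex configurations of Gaetz, Pechenik, Pfannerer, Striker and Swanson \cite{GPPSS}. What we add to these ideas is the bookkeeping of turns, and a frame with a singular vertex.

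\subsection{Frames and colors}

\begin{defi}
A \emph{frame} specifies, for each edge, which of its two faces is \emph{earlier} and which is \emph{later}. A vertex is \emph{flat} if, on a tour through its four faces in cyclic order, exactly two of the four steps lead from an earlier face to a later one.
\end{defi}

An \emph{angle} at a vertex $v$ is one of the four faces at $v$, together with its two edges at $v$. It is \emph{extreme} if the face is earlier across both of these edges, or later across both. At a flat vertex, the forward and backward steps of the tour form the cyclic word ${+}{+}{-}{-}$ or ${+}{-}{+}{-}$, and the extreme angles are the sign changes. So either two opposite angles are extreme, or all four are.

Now fix a six-vertex configuration and a frame. Let $e$ be an edge with earlier face $f$. We color $e$ \emph{black} if
\begin{itemize}
\item $e$ is vertical and its arrow runs counterclockwise around $f$, or
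\item $e$ is horizontal and its arrow runs clockwise around $f$,
\end{itemize}
and \emph{white} otherwise. An angle is \emph{pure} if its two edges have the same color, and \emph{mixed} if they do not. The following facts are immediate from this definition and the directions of the legs.
\begin{enumerate}
\item[(C1)] An extreme angle is pure if and only if its two arrows are both incoming or both outgoing.
\item[(C2)] A leg is black if and only if its earlier face is the one that follows it counterclockwise along the boundary of the square.
\end{enumerate}

\subsection{Strands}
Each vertex has two incoming and two outgoing arrows. So, by (C1), two opposite extreme angles are both pure or both mixed. We split the four edges at a flat vertex into two pairs, as follows. Choose an extreme angle. If it is pure, pair its two edges with each other, and likewise the two edges of the opposite angle. If it is mixed, pair the two black edges and the two white edges.

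The choice could matter only if all four angles are extreme. In that case the four edges cannot have the same color, by (C1). There are then two edges of each color, and every choice pairs them by color.

Following these pairings, we partition the edges into monochromatic paths and cycles, which we call \emph{strands}. A strand ends only at a leg or at a vertex that is not flat. It may visit a vertex twice. For a directed portion $\gamma$ of a strand, let
$$
\turn(\gamma)=(\#\text{ of left turns of }\gamma)-(\#\text{ of right turns of }\gamma).
$$
If $\gamma$ ends with a leg, then $\pos(\gamma)$ denotes the position of that leg.

\subsection{Local rules}
A face is \emph{ready} if all its vertices are flat and it is the earlier face of each of its edges. To \emph{fire} a ready face $f$ is to make it the later face of each of its edges and, if $f$ is an inner face, to apply its toggle.

Firing keeps the vertices of $f$ flat, and the angles of $f$ are extreme both before and after. If the arrows around $f$ form a directed cycle, then the colors around $f$ alternate, and firing leaves them unchanged. In all other cases, firing exchanges black and white on every edge of $f$. No other edge changes its color. In particular, pure angles of $f$ stay pure and mixed ones stay mixed.

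At a vertex of $f$, we call the two edges that do not lie on $f$ \emph{outer edges}. If the angle of $f$ is pure, they are paired with each other before and after the firing. If it is mixed, one of them is black and the other is white, and each is paired with the edge of $f$ of its own color.

\begin{lem}[Inner faces]
\label{inner}
Let $f$ be a ready inner face.
\begin{enumerate}
\item If $f$ has four mixed angles, which means that its arrows form a directed cycle, then firing $f$ changes no strand.
\item If $f$ has no mixed angle, then its boundary is a closed strand. Firing $f$ changes the color of this strand and nothing else.
\item\label{inner3} Otherwise $f$ has exactly two mixed angles, at vertices $u$ and $v$. For each color, a strand arrives at $u$ by an outer edge, follows the boundary of $f$ to $v$, and leaves by an outer edge. Firing $f$ moves it to the complementary route from $u$ to $v$, with the same outer edges. The total of its turns from $u$ to $v$ inclusive is unchanged. If the turn at $u$ is left out, the total is smaller by $1$ on the clockwise route than on the counterclockwise route.
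\end{enumerate}
\end{lem}

\begin{proof}
The number of mixed angles of $f$ is even. In view of the preceding discussion, only the statements about turns in \eqref{inner3} need proof. Suppose that the counterclockwise route has $d$ edges, and that the strand turns by $\alpha$ at $u$ and by $\beta$ at $v$ when it takes this route. Its total is then
$$
\alpha+(d-1)+\beta.
$$
On the clockwise route, with the same outer edges, the turn at $u$ is $\alpha+1$. Indeed, after a rotation we may assume that $u$ is the south-west vertex of $f$. The strand then arrives heading east or north, and it now continues north instead of east. Similarly the turn at $v$ is $\beta+1$: if $v$ is the north-east vertex, the strand departs north or east, and it now arrives heading east instead of north. In between there are $3-d$ right turns. The new total is $(\alpha+1)-(3-d)+(\beta+1)$, and both statements follow.
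\end{proof}

\begin{lem}[Side faces and corner faces]
\label{boundary}
Let $f$ be a ready side face or corner face, with legs $e$ and $e'$, where $e'$ follows $e$ counterclockwise. Firing $f$ moves the end of the strand at $e$ to $e'$, and the end of the strand at $e'$ to $e$, and changes nothing else. Direct these strands towards the ends in question. If $f$ is a side face, their turns are unchanged in total. If $f$ is a corner face, the total increases by $1$ for the first strand and decreases by $1$ for the second.
\end{lem}

\begin{proof}
By (C2), $e$ is black and $e'$ is white. Hence $f$ has exactly one mixed angle, say at $u$. Each of the two strands arrives at $u$ by an outer edge, and follows the boundary of $f$ from there to its leg. Firing exchanges these two routes.

For a side face, we may rotate and reflect the picture so that $f$ is on the top side and $u$ is its left vertex. A strand arrives at $u$ heading east or north. It then turns by $1$ or $0$, respectively, if it takes the leg at $u$, and by $0+1$ or $-1+1$ if it takes the other leg. For a corner face, we may assume that $u=(n,n)$. A strand arrives heading east or north, and it leaves east along $e$ or north along $e'$. The turn is larger by $1$ in the second case.
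\end{proof}

\section{Half-turn symmetry: Gyration}
\label{htsec}

In this section we prove Theorem~\ref{ht}, Corollary~\ref{loopcor} and the first half of Theorem~\ref{bij}.

\subsection{The checkerboard frames}
\label{checker}
For $p\in\{0,1\}$, let $\mathcal F_p$ be the frame in which the faces $(i,j)$ with $i+j\equiv p\pmod 2$ are earlier across all their edges. Every vertex is flat, and has two edges of each color. The earlier faces are ready and no two of them share an edge. Firing all of them, in any order, turns the pair $(A,\mathcal F_p)$ into $(G_pA,\mathcal F_{1-p})$.

The strands of $(A,\mathcal F_0)$ form the \emph{fully packed loop configuration} of $A$. The number of closed strands is $\loops(A)$, and the \emph{link pattern} is the matching of the black legs that is induced by the black strands. Each leg lies on exactly one ready face of $\mathcal F_p$. By (C2) and Lemmas~\ref{inner} and~\ref{boundary}, each $G_p$ therefore moves the end of every black strand one leg counterclockwise. So $G$ rotates the link pattern and preserves $\loops$, which is Wieland's theorem \cite{Wie}.

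\subsection{The central strand}
Let $A\in\htsasm(N)$. The half-turn preserves the arrows of $A$ and the frame $\mathcal F_p$, and hence also the colors and the strands. Since $c(A)\ne0$, all four angles at the origin are mixed by (C1). So a single black strand passes through the origin, and it does so in a straight line. The half-turn maps this strand to itself and reverses its direction.

The strand is not closed. For a direction-reversing involution of a cycle has two fixed points, whereas the half-turn fixes only the origin, which the strand visits once. Thus the strand consists of two \emph{arms}, each leading from the origin to a leg. For either arm $\gamma$, directed outwards, let
$$
\Theta_p(A)=N\turn(\gamma)+\pos(\gamma).
$$
The half-turn exchanges the arms, so they give the same value.

\begin{prop}
\label{halfstep}
For $A\in\htsasm(N)$ and $p\in\{0,1\}$,
$$
\Theta_{1-p}(G_pA)-\Theta_p(A)=1-N\,\frac{c(A)+c(G_pA)}{2}.
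$$
\end{prop}

\begin{proof}
Two of the four faces at the origin are ready. Let $f$ be the one above the $x$-axis and $f'$ the other. We follow the arm $\gamma$ whose first edge lies on $f$, while we fire first $f$, then $f'$, and then the other faces that are ready in $\mathcal F_p$.

Suppose that the arrows around $f$ form a directed cycle. Then so do those around $f'$, and firing the two faces reverses all arrows at the origin. Hence $c(G_pA)=-c(A)$, while $\gamma$ is unchanged by Lemma~\ref{inner}.

Suppose that they do not. Then $c(G_pA)=c(A)$, and Lemma~\ref{inner}\,\eqref{inner3} applies to $f$, with the origin as $u$. We claim that $\gamma$ sets out counterclockwise around $f$ if $c(A)=1$. In this case the horizontal arrows at the origin are incoming and the vertical ones are outgoing. If $f$ is the north-west face, its two arrows at the origin run counterclockwise, so the vertical edge is black and $\gamma$ starts north. If $f$ is the north-east face, they run clockwise, so the horizontal edge is black and $\gamma$ starts east. This proves the claim. If $c(A)=-1$, the colors are exchanged and $\gamma$ sets out clockwise. By the lemma, firing $f$ changes $\turn(\gamma)$ by $-c(A)$. The black route along $f'$ starts at the origin and belongs to the other arm, so firing $f'$ does not affect $\gamma$.

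In both cases, $f$ and $f'$ change $\turn(\gamma)$ by $-\frac12(c(A)+c(G_pA))$. The origin is not a vertex of any of the remaining faces. So the inner faces among them leave $\turn(\gamma)$ unchanged, by Lemma~\ref{inner}. The side and corner faces move the end of $\gamma$ one leg counterclockwise. By Lemma~\ref{boundary}, either $\pos(\gamma)$ increases by $1$ and $\turn(\gamma)$ is unchanged, or $\pos(\gamma)$ drops from $N-1$ to $0$ and $\turn(\gamma)$ increases by $1$. Either way, $N\turn(\gamma)+\pos(\gamma)$ increases by $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{ht} and its consequences}
\label{htproof}
Let $s(A)$ be the sum of the entries $a_{i,j}$ with $i,j\le n$, and define
$$
W(A)=\Theta_0(A)+N\Bigl(2s(A)+\frac{c(A)}2\Bigr).
$$

\begin{theo}
\label{htpotential}
For all $A\in\htsasm(N)$, we have $W(GA)-W(A)=2-2Nc(A)$.
\end{theo}

\begin{proof}
Let $c_0,c_1,c_2$ be the central entries of $A$, $G_0A$, $GA$. Applying Proposition~\ref{halfstep} twice gives
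$$
\Theta_0(GA)-\Theta_0(A)=2-2Nc_0-N(c_1-c_0)-\frac N2(c_2-c_0).
$$
The only toggle that can change $s$ is $t_{n,n}$. If it adds $\delta E_{n,n}$ to $A$, where $\delta\in\{0,1,-1\}$, then by symmetry $t_{n+1,n+1}$ adds $\delta E_{n+1,n+1}$. The other factors of $G_0$ do not affect the center. Hence $c_1-c_0=2\delta=2(s(GA)-s(A))$, and the assertion follows.
\end{proof}

Thus $-W/4$ is a potential for $(G,c,n)$, and Theorem~\ref{ht} follows from Lemma~\ref{count}\,\eqref{count1}. The sets in Corollary~\ref{loopcor} are $G$-invariant by Subsection~\ref{checker}, so the corollary follows too.

The first bijection of Theorem~\ref{bij} is that of Lemma~\ref{count}\,\eqref{count2} for $\Phi=\lfloor-W/4\rfloor$. An arm has $O(N^2)$ edges, so $\Phi$ can be evaluated in $O(N^2)$ steps and $|\Phi|=O(N^3)$. The bijection and its inverse therefore apply $G^{\pm1}$ at most $O(N^2)$ times. Each application consists of $O(N^2)$ toggles, and a toggle inspects four arrows.

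\medskip
\emph{Example.} For $N=3$, gyration sends the identity matrix to the antidiagonal permutation matrix, this to the matrix with central entry $-1$, and this back to the identity. The values of $(\Theta_0,s,c)$ are $(0,1,1)$, $(2,0,1)$ and $(1,0,-1)$. So $W$ takes the values $\frac{15}2$, $\frac72$, $-\frac12$, with increments $-4$, $-4$, $8$.

\begin{rem}
Ayyer, Behrend and Fischer \cite[Subsection~2.2]{ABF} divide the zeros on the two slanted sides of the fundamental triangle of $A\in\dasasm(N)$ into two types. They show that the numbers of these satisfy $\operatorname{N}_{0,\mathrm{out}}(A)-\operatorname{N}_{0,\mathrm{in}}(A)=\frac12(N-c(A))$, and they derive their bounds on the diagonals from this identity. By Theorem~\ref{ht}, this difference has average $2n(n+1)/(2n+1)$ on every gyration orbit.
\end{rem}

\section{Quarter-turn symmetry: A spiral frame}
\label{qtsec}

In this section we prove Theorem~\ref{qt}, Corollary~\ref{stroganov} and the second half of Theorem~\ref{bij}. Let $\rho(x,y)=(-y,x)$ be the counterclockwise quarter-turn.

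\subsection{The spiral frame}
For $0\le a,b\le n$, let $[a,b]$ be the face with midpoint $(a+\frac12,b+\frac12)$. We say that $[a,b]$ and its three rotations have \emph{type} $(a,b)$. Every face has exactly one type. The four faces of type $(0,0)$ surround the origin. We call the four edges at the origin \emph{spokes}, and the other eight edges of these faces \emph{ring edges}.

The \emph{spiral frame} $\mathcal S$ is defined as follows. Across an edge that does not lie on a coordinate axis, the face closer to the origin is earlier. Across an edge on the positive $y$-axis, the face to the east is earlier, and the other three half-axes are treated by rotation. This frame is invariant under $\rho$. Each vertex other than the origin is flat, because its two horizontal edges have their earlier faces on the same side, and so do its two vertical edges. The origin is not flat.

Order the types lexicographically. The faces on the two sides of the positive $y$-axis are $[0,b]$ and $\rho[b,0]$. Hence, across every edge except the spokes, the earlier face is the one of smaller type. A \emph{sweep} consists of the following steps.
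\begin{enumerate}
\item In the \emph{central step}, interchange the earlier and the later face of each ring edge. The arrows are not changed.
\item For each type other than $(0,0)$, in increasing order, fire the four faces of this type.
\end{enumerate}
After the central step, each vertex other than the origin is still flat. At $(1,1)$, the step interchanges earlier and later on the two edges of an extreme angle. At $(0,1)$, it moves the earlier face of both horizontal edges from the south to the north. The other vertices on the ring are rotations of these two.

When the turn of a face comes, its neighbors of smaller type have been processed and those of larger type have not. So the face is ready. In the course of the sweep, each edge other than a spoke is treated twice, so the frame returns to $\mathcal S$. Finally, $[a,b]$ is the face $(n-b,\,n+1+a)$, and $\rho$ maps the face $(i,j)$ to $(N-j,i)$. Therefore a sweep turns $(A,\mathcal S)$ into $(PA,\mathcal S)$.

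\subsection{The arm}
Let $A\in\qtsasm(N)$. The quarter-turn maps the configuration of $A$ to itself with all arrows reversed, and it interchanges horizontal and vertical edges. So it preserves colors and strands, in any frame that is invariant under $\rho$.

The \emph{arm} of $(A,\mathcal S)$ is the strand $\gamma$ that starts at the origin along the northern spoke $e_0$. It ends with a leg. Otherwise it would return to the origin along another spoke. If this were $\rho^{\pm1}e_0$, then by symmetry the strand that starts along $\rho^{\pm1}e_0$ would end along $\rho^2e_0$, although it is the reverse of $\gamma$. If it were $\rho^2e_0$, then $\rho^2$ would reverse $\gamma$ and fix its midpoint, although this midpoint is not the origin.

\begin{lem}[Central step]
\label{central}
After the central step, the strand that starts along $e_0$ again ends with a leg, in the same position as before. Its total turn has increased by $1$ if $a_{n,n+1}=0$, and decreased by $1$ otherwise.
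\end{lem}

\begin{proof}
Let $v=(0,1)$ be the vertex of $a_{n,n+1}$. Its southern edge is $e_0$, and we denote its other edges by $e_E,e_N,e_W$ according to their directions. The central step changes the colors of the ring edges and of no others. Before the step, the extreme angles at $v$ are $\{e_0,e_E\}$ and $\{e_W,e_N\}$. After it, they are $\{e_0,e_W\}$ and $\{e_E,e_N\}$. At each of the vertices $(\pm1,\pm1)$, the two ring edges form an extreme angle both before and after. One of them is a rotation of $e_E$, and the other is a rotation of $e_W$.

In $\mathcal S$, a vertical edge at $v$ is black if and only if it points south, and a horizontal edge at $v$ is black if and only if it points east. This leaves three cases.

\emph{Case 1: $a_{n,n+1}=0$, and all edges at $v$ have the same color.} Before the step, the arm begins
$$(0,0),\ (0,1),\ (1,1),\ (1,0),\ (2,0),$$
with total turn $-1$. Afterwards the ring has the other color, and the arm begins $(0,0),(0,1),(0,2)$, with total turn $0$.

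\emph{Case 2: $a_{n,n+1}=0$, and $e_E,e_W$ have the color opposite to that of $e_0,e_N$.} Before the step, the arm begins $(0,0),(0,1),(0,2)$, with total turn $0$. Afterwards it begins
$$(0,0),\ (0,1),\ (-1,1),\ (-1,0),\ (-2,0),$$
with total turn $1$.

\emph{Case 3: $a_{n,n+1}\ne0$.} Then $e_W$ has the color of $e_0$, while $e_E$ and $e_N$ have the other color. Before the step, the arm begins $(0,0),(0,1),(-1,1)$ and leaves the ring along an edge $e$ that heads north or west. The total turn so far is $0$ or $1$, respectively. Afterwards the arm begins $(0,0),(0,1),(1,1)$ and leaves along $\rho^{-1}e$, which heads east or north. The total turn is now $-1$ or $0$, respectively.

In each case, the last edge of the new initial portion is a rotation of the last edge of the old one. Consider the rest of the old arm, from that edge on. It contains no ring edge, since all ring edges of its color are used by the initial portions of the arm and its three rotations. It can pass through a vertex of the ring only at $(\pm1,\pm1)$, along the two edges that are not ring edges, and such a pairing survives the step. So the rest of the old arm, and likewise each of its rotations, is still part of a strand. The new arm therefore consists of the new initial portion followed by one of these rotations. Rotation preserves both turns and positions, and the lemma follows.
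\end{proof}

\subsection{Proof of Theorem~\ref{qt} and its consequences}
Recall that $m$ is the odd member of $\{n,n+1\}$. For $A\in\qtsasm(N)$ with arm $\gamma$, let
$$
\Theta(A)=m\turn(\gamma)+\pos(\gamma).
$$

\begin{theo}
\label{qtpotential}
For all $A\in\qtsasm(N)$, we have $\Theta(PA)-\Theta(A)=(-1)^n\,(m\,\eps(A)-1)$.
\end{theo}

\begin{proof}
We follow the arm through a sweep. We have $a_{n,n+1}=0$ if and only if $\eps(A)=c(A)=(-1)^n$. So, by Lemma~\ref{central}, the central step changes $m\turn+\pos$ by $(-1)^n m\,\eps(A)$. The origin is not a vertex of any face that is fired afterwards. By Lemma~\ref{inner}, the inner faces contribute nothing. It remains to show that the side and corner faces contribute $-(-1)^n$.

On each side of the square, let $F_r$ be the face that follows the leg in position $r$ counterclockwise. Thus $F_{2n}$ is a corner face. The type of $F_r$ is $(n-1-r,\,n)$ if $r<n$, and $(n,\,r-n)$ if $r\ge n$. So these faces are fired in the order
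\begin{equation}
\label{order}
F_{n-1},\ F_{n-2},\ \ldots,\ F_0,\ F_n,\ F_{n+1},\ \ldots,\ F_{2n}.
\end{equation}
By (C2), the black legs of $\mathcal S$ are those in positions $0,\ldots,n-1$, and the white legs are those in positions $n,\ldots,2n$. The spoke $e_0$ is black if and only if it points south, that is, if and only if $c(A)=-1$.

If $n$ is odd, then the arm is black and $m=n$. Suppose that it ends in position $r$. We apply Lemma~\ref{boundary} in the order \eqref{order}. If $r\le n-2$, then $F_r$ moves the end to position $r+1$, where it stays. If $r=n-1$, then $F_{n-1},F_n,\ldots,F_{2n}$ carry it to position $0$ of the next side, and the turn increases by $1$. In both cases $n\turn+\pos$ increases by $1$.

If $n$ is even, then the arm is white and $m=n+1$. If $r\ge n+1$, then $F_{r-1}$ moves the end to position $r-1$, where it stays. If $r=n$, then $F_{n-1},\ldots,F_0$ carry it to position $0$. The corner face of the preceding side then moves it to position $2n$ of that side, and the turn decreases by $1$. In both cases $(n+1)\turn+\pos$ decreases by $1$.
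\end{proof}

Write $m=2k+1$. By Theorem~\ref{qtpotential}, $(-1)^n\Theta/2$ is a potential for $(P,\eps,k)$, so Theorem~\ref{qt} follows from Lemma~\ref{count}\,\eqref{count1}. The second bijection of Theorem~\ref{bij} is given by Lemma~\ref{count}\,\eqref{count2}. Since $k\ge(N-3)/4$, its running time is bounded exactly as in Subsection~\ref{htproof}.

For Corollary~\ref{stroganov}, note that $m=2k+1$ both for $N=4k+1$ and for $N=4k+3$. In the first case, $\eps=1$ and $\eps=-1$ mean that the neighbors of the center are $0$ and $-1$, respectively. In the second case, they mean that the neighbors are $1$ and $0$.

\medskip
\emph{Example.} The set $\qtsasm(5)$ is a single orbit of $P$. It consists of the matrix with central row $1,-1,1,-1,1$, followed by the matrices of the permutations $41352$ and $25314$. The values of $(\turn,\pos)$ on the arms are $(0,3)$, $(-1,2)$ and $(-1,4)$. Here $m=3$, so $\Theta$ takes the values $3,-1,1$. The increments $-4,2,2$ agree with the values $-1,1,1$ of $\eps$.

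\subsection{Outlook}
The permutation $P$ and the potential $\Theta$ suggest a refined bijection problem. Razumov and Stroganov \cite{RSQT} showed that $\qtsasm(4k+1)$ is equinumerous with $\asm(k)^2\times\htsasm(2k+1)$, and $\qtsasm(4k+3)$ with $\asm(k+1)^2\times\htsasm(2k+1)$, where $\asm(k)$ is the set of $\asm$s of order $k$. By Theorems~\ref{ht} and~\ref{qt}, the statistic $\eps$ on the one side has the same distribution as the central entry of the last factor on the other. It would be interesting to have bijections that match them.

The extreme $\dasasm$s of \cite{ABF} seem to call for a different idea, since the example with $N=3$ shows that gyration does not preserve them. For recent non-bijective progress on their relation to $\asm$s, see Gangl \cite{Gan}.

\end{document}
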